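\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[textwidth=15.8cm,textheight=24.5cm,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Hom}{\operatorname{Hom}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\title{Quaternionic quotients and the reflexivity of two-knots}
\author{Claude}
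\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give algebraic conditions under which a locally flat two-knot is not
determined by its exterior. The first is that the Alexander module, localized
at $(2,t^2+t+1)$, is an elementary abelian group of order $4^r$ with $r$ odd.
The conclusion fails for every even $r$. The second is that the commutator
subgroup is finite and the square of a meridian is not central. Neither
requires the knot to be smooth or fibred. Each contains Jab{\l}onowski's
inequivalence theorem for the prism quandle $P_7$, and the second completes
the classification of fibred two-knots with spherical closed fibre. The proofs
use maps to mapping tori of spherical space forms and a fixed-point property
of triple cup products.
\end{abstract}
\maketitle

\section{The main result and its motivation}

A \emph{two-knot} is a locally flat two-sphere $K\subset S^4$. Two-knots are
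\emph{equivalent} if they are homeomorphic as pairs, with no condition on
orientations. The only other knot that can have the exterior of $K$ is its
Gluck reconstruction $K^*$ \cite{Gluck}, and $K$ is \emph{reflexive} if it is
equivalent to $K^*$. By a \emph{fibred} two-knot we mean a smooth fibred
two-knot in a smooth homotopy four-sphere. By Freedman's theorem it is also a
two-knot in the first sense.

Write $\pi$ for the knot group and $t\in\pi$ for a meridian. The Alexander
module $A=\pi'/\pi''$ is a module over $\Lambda=\ZZ[t^{\pm1}]$. Let $A_\fq$ be
its localization at the maximal ideal
\[
 \fq=(2,\;t^2+t+1),\qquad \Lambda/\fq\cong\FF_4 .
\]

\begin{mainthm}
Let $K$ be a two-knot.
\begin{enumerate}
\item If $A_\fq$ is an elementary abelian group of order $4^r$ with $r$ odd,
then $K$ is not reflexive. For each even $r$ there is a reflexive fibred
two-knot with $A\cong(\Lambda/\fq)^r$.
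\item Suppose that $\pi'$ is finite. If $t^2$ is not central in $\pi$, then
$K$ is not reflexive. If $t^2$ is central, and $K$ is fibred or $\pi'$ is
cyclic, then $K$ is reflexive.
\item Suppose that $K$ is fibred and that its closed fibre $N$ has finite
noncyclic fundamental group. Up to diffeomorphism of pairs there are exactly
$2$, $3$ or $7$ fibred two-knots with closed fibre $N$, according as $N$ is a
prism, tetrahedral or icosahedral manifold. No two of them are homeomorphic as
pairs.
\end{enumerate}
\end{mainthm}

In particular, no two-knot whose Alexander module has order $4$ modulo $8$ is
reflexive. Part~(ii) leaves one case open; see Remark~\ref{rem:limits}.

\subsection{The classical reflexivity problem and the role of $P_7$}
The first nonreflexive two-knots are due to Gordon \cite{Gordon} and to
Cappell and Shaneson \cite{CS}. Plotnick showed that a nontrivial fibred
two-knot is not reflexive if its monodromy has odd order, while monodromy of
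order two gives a reflexive knot \cite[Theorem~6.2]{Plotnick}. Hillman and
Plotnick treated branched twist spins of torus and hyperbolic knots \cite{HP}.

Plotnick and Suciu divided the fibred two-knots with spherical closed fibre
into seventeen families and decided reflexivity for ten of them
\cite[Table~1]{PS}. Hillman expected the remaining knots to be nonreflexive
\cite[Introduction]{Hillman2011}. Most of these knots have no periodic
monodromy, so the theorems above do not apply to them.

The closest earlier result is the Main Theorem of Jab{\l}onowski \cite{Jab}.
It states that exactly two fibred two-knots have the prism quandle $P_7$, for
which $\pi'\cong Q_8\times C_7$, that both lie in the standard $S^4$, and that
they are topologically inequivalent. Inequivalence is proved there by computing
Teichner's secondary invariant of the third cyclic branched covers.

The Alexander module of those knots has order $28$. Part~(i) shows that this
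fact alone forces their inequivalence: the fibration, the smooth structure and
the finiteness of $\pi'$ can all be dropped. Parts~(ii) and~(iii) extend the
inequivalence and classification statements of \cite{Jab} to all the
Plotnick--Suciu families and confirm Hillman's expectation. We do not study the
smooth types of the ambient homotopy spheres.

\subsection{Organization}
Section~\ref{sec:framings} records the two surgery framings in the cohomotopy
group $[M,S^3]$ of the knot manifold. This rests on Steenrod's classification
\cite{Steenrod}; see \cite{KMT} for its geometric form.

Section~\ref{sec:quotients} shows that an equivalence from $K$ to $K^*$ cannot
preserve certain quaternionic quotients of $\pi$. The idea of mapping to a
space form and using the framed preimage of a point is taken from
\cite[Section~9]{Jab}. The use of a one-parameter group of rotations to frame a
section goes back to \cite{Gordon,HP}.

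Section~\ref{sec:cup} proves part~(i) by finding a quotient that must be
preserved. The main step is a fixed-point property of triple cup products,
which we combine with the Brauer construction of modular representation theory.
The same step gives a result at every maximal ideal containing $2$
(Theorem~\ref{thm:dyadic}). Section~\ref{sec:finite} proves parts~(ii)
and~(iii), and Section~\ref{sec:consequences} lists some consequences.

\section{The two framings and their cohomotopy classes}\label{sec:framings}

Put $S^1=\RR/\ZZ$. A two-knot has a trivial normal bundle, unique up to ambient
isotopy \cite[Section~9.3]{FQ}, so its exterior $X$ has boundary
$S^2\times S^1$. The \emph{knot manifold} is
\[
 M=X\cup(D^3\times S^1).
\]
We call $D^3\times S^1$ the \emph{tube}, write $\gamma$ for its core, and use
$(0,0)$ as basepoint. The manifold $M$ has the integral homology of
$S^3\times S^1$, its fundamental group is $\pi$, and $\gamma$ represents $t$. In
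particular $H_2(\pi;\ZZ)=0$ and $H^2(\pi;\ZZ/2)=0$. For obstruction theory we
replace $M$ by a homotopy equivalent four-dimensional CW complex.

Let $M_\infty$ be the infinite cyclic cover. Then $H_1(M_\infty)=A$ is a
torsion $\Lambda$-module on which $t-1$ is invertible. Poincar\'e duality gives
$H_3(M_\infty)\cong\overline{H^1(M;\Lambda)}\cong\ZZ$, with trivial action of
$t$. Hence the Wang boundary map $H_4(M)\to H_3(M_\infty)$ is an isomorphism.
We write $[M_\infty]$ for the image of $[M]$.

Let $\rho_s\in SO(3)$ be the rotation through $2\pi s$ about a fixed axis, and
put $\tau(v,s)=(\rho_sv,s)$. The knots $K$ and $K^*$ are the belt spheres of the
surgeries on $\gamma$ in which the tube is parametrized by the identity and by
$\tau$. Let $c\colon M\to D^3/\partial D^3=S^3$ be the map that projects the
tube to $D^3$ and collapses $X$. Define $c'$ in the same way from the
parametrization $\tau$.

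\begin{lemma}[The two collapse maps]\label{lem:cohomotopy}
We have $[M,S^3]=\ZZ c\oplus(\ZZ/2)\eta$ and $c'=c+\eta$, where $\eta$ is the
composite of a degree-one map $M\to S^4$ with the generator of $\pi_4(S^3)$.
\end{lemma}
\begin{proof}
For a four-dimensional complex, Steenrod's theorem \cite{Steenrod} gives an
exact sequence of abelian groups
\[
 H^2(M;\ZZ)\xrightarrow{\ \Sq^2\ }H^4(M;\ZZ/2)\to[M,S^3]\to H^3(M;\ZZ)\to0 .
\]
Here $H^2(M;\ZZ)=0$, and $c$ maps to the Poincar\'e dual of $\gamma$, which
generates $H^3(M;\ZZ)\cong\ZZ$. This proves the first statement. Both $c$ and
$c'$ factor through $M/X\simeq S^3\vee S^4$. There they differ by the image of
$[\rho]$ under $J\colon\pi_1(SO(3))\to\pi_4(S^3)$, which is an isomorphism.
\end{proof}

\begin{definition}[Twisting homeomorphisms]
A based homeomorphism $\phi$ of $M$ is \emph{twisting} if
$\phi_*t=t^{\pm1}$ and $\phi^*c=\pm c+\eta$.
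\end{definition}

Every homeomorphism fixes $\eta$, the only element of order two. Hence every
odd power of a twisting homeomorphism is twisting.

\begin{lemma}[Reflexivity gives a twisting homeomorphism]\label{lem:twist}
An equivalence from $K$ to $K^*$ yields a homeomorphism $\phi$ of $M$ given on
the tube by $(v,s)\mapsto\tau(\epsilon v,\delta s)$, with
$\epsilon,\delta\in\{\pm1\}$. This homeomorphism is twisting.
\end{lemma}
\begin{proof}
By uniqueness of normal bundles we may isotope the equivalence to an orthogonal
bundle map on the neighbourhoods $S^2\times D^2$. Every homeomorphism of $S^2$
is isotopic to $\pm\mathrm{id}$, and every map $S^2\to O(2)$ is homotopic to a
constant. After a further isotopy, the induced homeomorphism of $X$ therefore
has the stated form on $\partial X$. Extend it over the tube by the same
formula. Then $\phi_*t=t^\delta$ and $\phi^*c'=\epsilon c$, so
$\phi^*c=\epsilon c+\eta$.
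\end{proof}

\section{A twisting homeomorphism moves quaternionic quotients}
\label{sec:quotients}

\subsection{Linear mapping tori and their preferred framing}
Let $Q\subset S^3$ be the quaternion group $Q_8$, the binary tetrahedral group
$T^*$ or the binary icosahedral group $I^*$. The fundamental class of
$Q\backslash S^3$ identifies $H_3(Q;\ZZ)$ with $\ZZ/|Q|$.

Let $G_Q\subset SO(3)$ be the group of rotations $v\mapsto ava^{-1}$ that
preserve $Q$. It is $S_4$, $S_4$ or $A_5$, respectively, and it acts faithfully
on $Q$. For $Q_8$ and $T^*$ it is the full automorphism group. For $I^*$ it is
the group of inner automorphisms, and every other automorphism acts on
$H_3(I^*;\ZZ)=\ZZ/120$ as multiplication by $49$
\cite[Section~11.3]{Hillman}.

Let $R\in G_Q$ have order at least three. Since $R$ is not a half-turn, there
is a unique one-parameter subgroup $R^s$ of $SO(3)$ with $R^1=R$ and angular
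speed less than $\pi$. Put
\[
 M_R=\bigl((Q\backslash S^3)\times\RR\bigr)\big/\,(x,s+1)\sim(Rx,s).
\]
Its fundamental group is $\pi_R=Q\rtimes\langle t_R\rangle$, where
$t_R^{-1}qt_R=R(q)$. The group acts on $S^3\times\RR$ by $q(v,s)=(qv,s)$ and
$t_R(v,s)=(R^{-1}v,s+1)$.

Identify $D^3$ with a small ball of imaginary quaternions. The embedding
\begin{equation}\label{eq:tube}
 D^3\times S^1\to M_R,\qquad(v,s)\longmapsto[\exp(R^{-s}v),s],
\end{equation}
is a tube whose core represents $t_R$. Let $c_R\colon M_R\to S^3$ be its
collapse map.

\begin{lemma}[Linear symmetries preserve the framing]\label{lem:linear}
Let $S\in G_Q$ and $\delta=\pm1$ satisfy $SRS^{-1}=R^\delta$. Then
$\Sigma[x,s]=[Sx,\delta s]$ is a diffeomorphism of $M_R$. It induces $S$ on $Q$,
sends $t_R$ to $t_R^\delta$, and satisfies $\Sigma^*c_R=c_R$.
\end{lemma}
\begin{proof}
The map $(v,s)\mapsto(Sv,\delta s)$ conjugates the deck transformations $q$ and
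$t_R$ to $S(q)$ and $t_R^\delta$. Uniqueness of the one-parameter subgroup gives
$SR^sS^{-1}=R^{\delta s}$ for all real $s$. In the coordinates \eqref{eq:tube},
$\Sigma$ is therefore $(v,s)\mapsto(Sv,\delta s)$. Thus
$c_R\circ\Sigma=S\circ c_R\simeq c_R$.
\end{proof}

\subsection{Comparison maps}

\begin{definition}[Quaternionic quotients]
A \emph{quaternionic quotient} of $K$ is an epimorphism
$\psi\colon\pi\to\pi_R$ with $\psi(t)=t_R$, for some $Q$ and $R$ as above. Its
\emph{degree} $d(\psi)\in\ZZ/|Q|$ is the image of $[M_\infty]$ under
$H_3(M_\infty)\to H_3(\pi')\to H_3(Q)$.
\end{definition}

\begin{lemma}[Maps inducing a quotient]\label{lem:maps}
Every quaternionic quotient $\psi$ is induced by a map $f\colon M\to M_R$, and
$\deg f\equiv d(\psi)$ modulo $|Q|$. The image of $f^*c_R$ in $H^3(M;\ZZ)$ is
$\deg f$ times a generator that does not depend on $f$. If $f$ and $f'$ induce
$\psi$ and have the same degree, then $f^*c_R=f'^*c_R$.
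\end{lemma}
\begin{proof}
Maps inducing $\psi$ correspond to sections of
$\widetilde M\times_\pi(S^3\times\RR)\to M$. Up to fibre homotopy, this is the
sphere bundle of an oriented flat vector bundle of rank four with finite
holonomy. The only obstruction to a section is its Euler class. That class is
torsion, so it vanishes in $H^4(M;\ZZ)\cong\ZZ$.

The congruence follows from naturality of the Wang sequence, with $M_R$
oriented accordingly. The product of the cohomology class of $c_R$ with a
generator of $H^1(M_R;\ZZ)$ generates $H^4(M_R;\ZZ)$, and $\psi$ induces an
isomorphism on $H^1$. This gives the second assertion.

The sections corresponding to $f$ and $f'$ have a primary difference
$\Delta\in H^3(M;\pi_3(S^3))\cong\ZZ$. The composite
\[
 j\colon S^3\to Q\backslash S^3\subset M_R\xrightarrow{\ c_R\ }S^3
\]
has degree $\pm|Q|$. So the images of $f^*c_R$ and $f'^*c_R$ in $H^3(M;\ZZ)$
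differ by $\pm|Q|\Delta$. If $\deg f=\deg f'$, then $\Delta=0$, and we may
assume that the sections agree on the three-skeleton. On each four-cell they
differ by an element of $\pi_4(S^3)\cong\ZZ/2$. Since $j$ has even degree, it
kills this group. Hence $c_R\circ f\simeq c_R\circ f'$.
\end{proof}

\begin{theorem}[No invariant quotient]\label{thm:moves}
Let $\psi$ be a quaternionic quotient whose degree is odd and, if $Q=I^*$,
prime to five. Then no twisting homeomorphism preserves $\ker\psi$.
\end{theorem}
\begin{proof}
Suppose that a twisting homeomorphism $\phi$ preserves $\ker\psi$. It induces
an automorphism of $\pi_R$ that sends $t_R$ to $t_R^\delta$ and restricts to an
automorphism $S$ of $Q$ with $SRS^{-1}=R^\delta$.

Choose $f$ inducing $\psi$ and put $d=\deg f$. A lift of $\phi$ sends
$[M_\infty]$ to $\pm[M_\infty]$, so $S_*d=\pm d$ in $H_3(Q)$. The congruence
$49d\equiv\pm d\pmod{120}$ has no solution prime to ten. Hence $S\in G_Q$ in
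all cases.

Let $\Sigma$ be as in Lemma~\ref{lem:linear}. The map $\Sigma^{-1}f\phi$ induces
$\psi$ and has degree $\pm d$. Since $d$ is odd and $8$ divides $|Q|$, we have
$-d\not\equiv d$ modulo $|Q|$, so the degree is $d$.
Lemmas~\ref{lem:linear} and~\ref{lem:maps} now give
\[
 \phi^*f^*c_R=f^*c_R .
\]
On the other hand, $f^*c_R=ec+m\eta$ with $e=\pm d$ odd. Therefore
$\phi^*f^*c_R=\pm ec+(m+1)\eta$, which contradicts
Lemma~\ref{lem:cohomotopy}.
\end{proof}

\section{Cup products and the Alexander module}\label{sec:cup}

A twisting homeomorphism may permute many quaternionic quotients. Under the
hypothesis of part~(i), we show that an odd power of it preserves one of odd
degree.

\subsection{A fixed-point property of trilinear forms}

\begin{definition}[Cubic spaces]
A \emph{cubic space} is a finite-dimensional $\FF_2$-vector space $H$ with a
symmetric trilinear form $\mu$ such that the bilinear form
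$\ell(a,b)=\mu(a,a,b)$ is symmetric and nondegenerate. The \emph{midpoint}
$a*b$ of two vectors is defined by
\[
 \ell(a*b,x)=\mu(a,b,x)\qquad\text{for all }x\in H .
\]
\end{definition}

Thus $a*b=b*a$ and $a*a=a$, and automorphisms of $(H,\mu)$ preserve midpoints.

\begin{lemma}[Fixed midpoints]\label{lem:midpoint}
Let a finite $2$-group $G$ act on a cubic space. Every nonempty $G$-invariant
subset that is closed under midpoints contains a vector fixed by $G$.
\end{lemma}
\begin{proof}
We use induction on $|G|$. If $G\neq1$, choose a subgroup $G_1$ of index two,
an element $g\notin G_1$, and a vector $a$ in the subset fixed by $G_1$. Then
$G$ permutes the pair $\{a,ga\}$, so it fixes $a*ga$.
\end{proof}

\begin{proposition}[Reduction to a trivial action]\label{prop:reduce}
Let $C\rtimes G$ act on a cubic space $H$, where $C$ has odd order and $G$ is a
finite $2$-group. Let $G_0$ be the centralizer of $C$ in $G$. Then there are an
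invariant subspace $H_1\subset H$, a cubic space $\bar H$ with an action of
$C\rtimes G$, and an equivariant linear surjection $H_1\to\bar H$ preserving
$\mu$, such that:
\begin{enumerate}
\item $G_0$ acts trivially on $\bar H$;
\item each simple $\FF_2C$-module has multiplicities of the same parity in $H$
and in $\bar H$;
\item the map $H_1^G\to\bar H^G$ on fixed vectors is surjective.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $\dim H$. If $G_0$ acts trivially, take $H_1=\bar H=H$.
Otherwise the image of $G_0$ in $GL(H)$ is a nontrivial normal subgroup of the
image of $G$. It therefore contains an involution $g$ that commutes with both
$G$ and $C$. Put
\[
 \widehat H=H^g/(1+g)H .
\]
For $a,b\in H^g$ and $x\in H$ we have $\mu(a,b,x+gx)=0$, so $\mu$ descends to
$\widehat H$. Counting dimensions shows that $(1+g)H$ is the whole
$\ell$-orthogonal complement of $H^g$. Hence $\widehat H$ is a cubic space, and
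it is smaller than $H$. Since $H/H^g\cong(1+g)H$ as $C$-modules, passing from
$H$ to $\widehat H$ preserves the parities in~(ii).

The subspace $H^g$ is closed under midpoints, and the defining equation shows
that $H^g\to\widehat H$ preserves them. Since $a*a=a$, every fibre of this map
is closed under midpoints. By Lemma~\ref{lem:midpoint}, every $G$-fixed vector
of $\widehat H$ lifts to a $G$-fixed vector of $H^g$. Apply the inductive
hypothesis to $\widehat H$, and let $H_1$ be the preimage of the resulting
subspace.
\end{proof}

\subsection{The cubic space of a knot}
By Milnor's duality theorem \cite{Milnor}, $H^*(M_\infty;\FF_2)$ is
finite-dimensional, $H^3(M_\infty;\FF_2)\cong\FF_2$, and the cup product pairs
$H^1$ and $H^2$ perfectly. In particular $A/2A$ and $A/4A$ are finite, so each
is the direct sum of its localizations at maximal ideals.

Let $\fp$ be a maximal ideal of $\Lambda$ containing $2$, and let $\bar\fp$ be
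its image under $t\mapsto t^{-1}$. Put $B=A_\fp$ if $\fp=\bar\fp$, and
$B=A_\fp\oplus A_{\bar\fp}$ otherwise. Suppose that $2B=0$. Then $B$ is a direct
summand of $A/4A$, and
\[
 H=\Hom(B,\FF_2)\subset\Hom(A,\FF_2)=H^1(M_\infty;\FF_2)
\]
is the primary summand belonging to $\{\fp,\bar\fp\}$.

\begin{lemma}[Nondegeneracy]\label{lem:cubic}
The form $\mu(a,b,x)=\langle abx,[M_\infty]\rangle$ makes $H$ a cubic space.
\end{lemma}
\begin{proof}
The class $[M_\infty]$ is integral, so it annihilates $\Sq^1(ab)=a^2b+ab^2$.
Thus $\ell$ is symmetric.

Let $0\neq a\in H$. Any homomorphism $A/4A\to\ZZ/4$ sends $B$ into $2\ZZ/4\ZZ$,
so $a$ does not lift to $\ZZ/4$. Hence $a^2=\Sq^1a$ is nonzero. It lies in the
$\{\fp,\bar\fp\}$-primary summand of $H^2(M_\infty;\FF_2)$. Since the cup
pairing is perfect and $t$-invariant, that summand is dual to $H$. So
$\ell(a,b)\neq0$ for some $b\in H$.
\end{proof}

The deck transformation $t$ acts on $(H,\mu)$. Write this action as $wu$, where
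$w$ and $u$ are powers of $t$, the order of $w$ is odd, and the order of $u$ is
a power of two. A twisting homeomorphism $\phi$ also acts on $(H,\mu)$, through
its based lift, and it conjugates $t$ to $t^{\pm1}$. After replacing $\phi$ by
an odd power, we may assume that its order on $H$ is a power of two. Then
\begin{equation}\label{eq:groups}
 C=\langle w\rangle,\qquad G=\langle u,\phi^*\rangle
\end{equation}
satisfy the hypotheses of Proposition~\ref{prop:reduce}.

\subsection{Odd rank excludes reflexivity}

\begin{theorem}[The Alexander module criterion]\label{thm:module}
If $2A_\fq=0$ and $|A_\fq|=4^r$ with $r$ odd, then $K$ is not reflexive.
\end{theorem}
\begin{proof}
Suppose that $K$ is reflexive, and let $\phi$ be a twisting homeomorphism. Take
$\fp=\fq=\bar\fq$, and apply Proposition~\ref{prop:reduce} to
\eqref{eq:groups}. Here $w^2+w+1=0$, so $w$ makes $\bar H$ a vector space over
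$\FF_4$. Its dimension is odd.

\emph{Step 1: some $a\in\bar H^G$ has $\ell(a,wa)=1$.}
Suppose first that $G=G_0$, so that $\bar H^G=\bar H$. The quadratic form
$a\mapsto\ell(a,wa)$ has polar form
$\ell(a,(w+w^{-1})b)=\ell(a,b)$. This is nonzero, so the quadratic form is
nonzero.

Otherwise $G$ acts on $\bar H$ through a conjugate-linear involution $g$. Then
$\bar H=\bar H^g\oplus w\bar H^g$, and $\bar H^g$ has odd dimension over
$\FF_2$. Each $a\in\bar H^g$ equals $(1+g)wa$, so $\ell$ vanishes on $\bar H^g$.
It follows that $(a,b)\mapsto\ell(a,wb)$ is nondegenerate on $\bar H^g$. A
nondegenerate form in odd dimension is not alternating, which gives the
required vector.

\emph{Step 2: an invariant quaternionic quotient.}
Lift the vector of Step~1 to $a\in H_1^G$. Since $ua=a$, we have $ta=wa$, and
hence
\begin{equation}\label{eq:nonzero}
 \langle a^2\cdot ta,[M_\infty]\rangle=1 .
\end{equation}
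The plane spanned by $a$ and $ta$ is invariant under $t$ and $\phi^*$. Let
$L\subset\pi'$ be the common kernel of $a$ and $ta$. It is normal in $\pi$ and
invariant under $\phi_*$. The quotient is $(\ZZ/2)^2\rtimes\langle t\rangle$,
with $t$ acting with order three. Identify it with $\pi_R/\{\pm1\}$, where
$Q=Q_8$ and $R$ has order three.

Since $H^2(\pi;\ZZ/2)=0$, the quotient map lifts to $\psi\colon\pi\to\pi_R$.
After multiplying by the nontrivial character $\pi\to\{\pm1\}$ if necessary, we
have $\psi(t)=t_R$. No proper subgroup of $Q_8$ maps onto $Q_8/\{\pm1\}$, so
$\psi$ is a quaternionic quotient. The classes $a$ and $ta$ are pulled back
from $Q_8$, so \eqref{eq:nonzero} shows that $d(\psi)$ is odd.

The Wang sequence gives $H_2(\pi/L;\ZZ)\cong\ZZ/2$. Since $H_2(\pi;\ZZ)=0$ and
$L\subset\pi'$, the five-term exact sequence gives $L/[\pi,L]\cong\ZZ/2$. As
$\psi(L)=\{\pm1\}$ is central, we conclude that $\ker\psi=[\pi,L]$. This
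subgroup is invariant under $\phi_*$, contrary to Theorem~\ref{thm:moves}.
\end{proof}

Let $J$ be the three-twist spin of the trefoil. Its closed fibre is
$Q_8\backslash S^3$, so its Alexander module is $\Lambda/\fq$. Both $J$ and
$J^*$ are smooth knots in the standard $S^4$ \cite{Gordon}.

\begin{proposition}[The parity condition is sharp]\label{prop:even}
For even $r$, the connected sum of $r/2$ copies of $J\#J^*$ is a reflexive
fibred two-knot with $A\cong(\Lambda/\fq)^r$.
\end{proposition}
\begin{proof}
We recall the standard identity $(K_1\#K_2)^*=K_1^*\#K_2^*$. To form the
exterior of $K_1\#K_2$, remove three disjoint tubes $B_i\times S^1$ from
$S^3\times S^1$, and attach the exteriors of $K_1$ and $K_2$ to two of the
boundary components. Take the $B_i$ to be round balls centred on the axis of
the rotations $\rho_s$ of $S^3$. Then $(x,s)\mapsto(\rho_sx,s)$ restricts to the
Gluck twist on all three components, which proves the identity. Hence Gluck
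reconstruction merely permutes the summands of the given knot. Connected sum
preserves fibredness and adds Alexander modules.
\end{proof}

\subsection{The other maximal ideals containing two}
At a general ideal we can exclude the equivalences that preserve both
orientations.

\begin{theorem}[The oriented criterion]\label{thm:dyadic}
Let $\fp$ be a maximal ideal of $\Lambda$ containing $2$. Suppose that
$2A_\fp=2A_{\bar\fp}=0$ and that $A_\fp$ has odd length. Then no equivalence
from $K$ to $K^*$ preserves both the orientation of the common exterior and
that of the meridian.
\end{theorem}
\begin{proof}
Such an equivalence gives $\epsilon=\delta=1$ in Lemma~\ref{lem:twist}. Pass to
an odd power $\phi$ as in \eqref{eq:groups}. Now $G=G_0$, and
Proposition~\ref{prop:reduce} gives a $C$-equivariant surjection
$H_1^G\to\bar H\neq0$.

Let $F$ be an algebraic closure of $\FF_2$, and extend $\ell$ and the Steenrod
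squares $F$-linearly. Since $C$ has odd order, $H_1^G\otimes F$ contains
eigenvectors $x,y$ of $w$ with $\ell(y,x)\neq0$. They are fixed by $u$ and
$\phi^*$. Thus they are eigenvectors of $t$, with eigenvalues $\lambda$ and
$\lambda^{-1}$, say, and $x\,\Sq^1y\neq0$. We have $\lambda\neq1$ because $t-1$
is invertible on $A$.

Let $W$ be the mapping torus of $\phi$, a closed orientable five-manifold, and
let $T\subset W$ be the torus swept out by $\gamma$. By the Wang sequence,
$H^2(W;F)\to H^2(T;F)$ is an isomorphism, and $H^3(W;F)$ is spanned by the Thom
class of $T$. The normal bundle of $T$ has an odd power of $\rho$ as clutching
function, so its second Stiefel--Whitney class is nonzero. By Thom's formula,
\begin{equation}\label{eq:wu}
 \Sq^2\colon H^3(W;F)\to H^5(W;F)\quad\text{is injective.}
\end{equation}

Let $n$ be the order of $\lambda$, which is odd. Let $\widehat W\to W$ be the
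$n$-fold cyclic cover obtained by lifting $\phi$ to the $n$-fold cyclic cover of
$M$. We identify $H^*(W;F)$ with the invariant part of $H^*(\widehat W;F)$. By
the Wang sequences, $x$ and $y$ come from eigenclasses in $H^1(\widehat W;F)$,
which we denote by the same letters. The deck group acts trivially on the
cohomology of the torus covering $T$, so $x$ restricts to zero there. Hence the
invariant class $xy$ vanishes on $T$, and so $xy=0$.

Let $\sigma$ be the Frobenius map on coefficients. A class $z$ of degree $k$
satisfies $\Sq^k\sigma z=z^2$. Put $U=\sigma(x\,\Sq^1y)$, a nonzero element of
$H^3(W;F)$. The Cartan formula gives
\begin{align*}
 \Sq^2U&=\sigma x\,(\Sq^1y)^2,\\
 \Sq^1(\sigma x\cdot y\,\Sq^1y)&=x^2y\,\Sq^1y+\sigma x\,(\Sq^1y)^2 .
\end{align*}
Since $xy=0$, the right-hand sides agree. But $\Sq^1$ vanishes in degree four
on the closed orientable five-manifold $\widehat W$. Thus $\Sq^2U=0$, contrary
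to \eqref{eq:wu}.
\end{proof}

\section{Knots with finite commutator subgroup}\label{sec:finite}

Throughout this section $\pi'$ is finite and $\theta(g)=t^{-1}gt$. We use two
known facts. First, the universal cover of $M$ is homotopy equivalent to $S^3$
\cite[Theorem~11.1]{Hillman}. Second, $\pi'\cong P\times C_n$, where $n$ is
prime to $2|P|$ and $P$ is one of
\[
 1,\qquad Q_8,\qquad T_m^*=Q_8\rtimes C_{3^m},\qquad I^* .
\]
Here $\theta$ inverts $C_n$ and the abelianization of $T_m^*$, and it is inner
on $I^*$ \cite[Theorem~15.4]{Hillman}.

Let $O$ be the largest normal subgroup of odd order in $\pi'$. Then $Q=\pi'/O$
is $1$, $Q_8$, $T^*$ or $I^*$. If $Q\neq1$, then $\theta$ induces on it a
rotation $R\in G_Q$, which may now be a half-turn. The group $\pi'$ embeds
equivariantly in the product of $Q$ with the odd part of $\pi'/\pi''$, and
$\theta$ inverts the second factor. Consequently $\theta$ inverts $O$, and
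\begin{equation}\label{eq:central}
 t^2\text{ is central}\quad\Longleftrightarrow\quad Q=1\text{ or }R^2=1 .
\end{equation}
Since $\pi_2(M_\infty)=0$, the map $H_3(M_\infty)\to H_3(\pi')$ is onto. Thus
$[M_\infty]$ generates $H_3(\pi')$.

\subsection{The noncentral case}

\begin{theorem}[Inequivalence]\label{thm:finite}
If $\pi'$ is finite and $t^2$ is not central, then $K$ is not reflexive.
\end{theorem}
\begin{proof}
By \eqref{eq:central}, $R$ has order at least three. So
$\psi\colon\pi\to\pi/O=\pi_R$ is a quaternionic quotient. The map
$H_3(\pi')\to H_3(Q)$ is an isomorphism at each prime not dividing $|O|$. These
primes include $2$, and they include $5$ if $Q=I^*$. Hence $d(\psi)$ satisfies
the hypothesis of Theorem~\ref{thm:moves}. Since $O$ is characteristic in
$\pi$, there is no twisting homeomorphism.
\end{proof}

\subsection{The fibred knots}
The possible exteriors were found by Plotnick and Suciu \cite[Section~5]{PS}.
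We rederive their list in terms of $R$.

\begin{theorem}[Classification]\label{thm:class}
Let $N$ be the closed fibre of a fibred two-knot with $\pi'$ finite and
noncyclic. Up to diffeomorphism of pairs, the fibred two-knots with closed
fibre $N$ are as follows:
\[
\begin{array}{llc}
 Q&\text{rotation angle of }R&\text{number of knots}\\ \hline
 Q_8&2\pi/3&2\\
 T^*&\pi,\ \ \pi/2&3\\
 I^*&\pi,\ \ 2\pi/3,\ \ 2\pi/5,\ \ 4\pi/5&7
\end{array}
\]
The angle $\pi$ gives one reflexive knot, and each other angle gives a pair
$K,K^*$. No two of these knots are homeomorphic as pairs.
\end{theorem}
\begin{proof}
\emph{A normal form.}
By elliptization \cite{MT} and the classification of space forms
\cite[Section~4]{Scott}, we may write $N=\Gamma\backslash S^3$, where
$\Gamma\subset Q\times U(1)$ acts by $(q,z)v=qvz^{-1}$. Here
$\Gamma=Q\times C_n$, except when $P=T_m^*$ with $m\geq2$. In that case $\Gamma$
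is the fibre product of $T^*$ and $C_{3^mn}$ over $C_3$.

Every diffeomorphism of $N$ is isotopic to an isometry \cite{McCullough}. Hence
$M=\pi\backslash(S^3\times\RR)$, with
\[
 t(v,s)=(a^{-1}vb,\,s+1)
\]
for unit quaternions $a,b$, and $R$ is conjugation by $a$. If $O\neq1$, then $b$
inverts $O\subset U(1)$, so $b\in U(1)j$. If $O=1$, then $\Gamma=Q$ and $b$ is
unrestricted. In both cases $b$ can be moved to $j$ without changing $\theta$.
By Ehresmann's theorem this does not change the diffeomorphism type of $M$
marked by $t$.

The pairs $(-a,j)$ and $(a,-j)$ define the same isometry, so the marked
manifold depends only on $R$. If $a'$ normalizes $Q$, then $(a',1)$ or $(a',j)$
normalizes $\Gamma$ and conjugates $(a,j)$ to $(a'aa'^{-1},j)$. So the marked
manifold depends only on the conjugacy class of $R$ in $G_Q$. Homotopic circles
in a smooth four-manifold are isotopic. Each class therefore gives at most two
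knots, which are Gluck reconstructions of each other.

\emph{The possible classes.}
The element $t$ normally generates $\pi$ exactly when the elements $q^{-1}R(q)$
normally generate $Q$. For $Q_8$ this means that $R$ is a three-cycle in $S_4$.
For $T^*$ it means that $R$ is a transposition or a four-cycle, and for $I^*$
that $R\neq1$. These are the classes in the table. In each case $(a,j)$
normalizes $\Gamma$, and surgery on a section representing $t$ gives a fibred
knot in a homotopy four-sphere \cite[Proposition~5.1]{PS}.

\emph{Different classes give inequivalent knots.}
An equivalence induces a homotopy equivalence of infinite cyclic covers, and
hence a self-homotopy equivalence of $N$. The induced automorphism of $Q$
conjugates one rotation to the other or to its inverse. It acts on $H_3(Q)$ by
$\pm1$, so it lies in $G_Q$. The two rotation angles therefore agree.

\emph{Reflexivity.}
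If $R$ is not a half-turn, Theorem~\ref{thm:finite} shows that $K$ and $K^*$ are
inequivalent. If $R$ is a half-turn, then $a=v_0jv_0^{-1}$ for some $v_0\in S^3$,
and $v\mapsto a^{-1}vj$ is an involution fixing $v_0$. So $M$ is the mapping
torus of an involution of $N$, and $t$ is represented by the section through a
fixed point. We now use the classical argument for monodromy of order two
\cite{Plotnick}. The derivative at the fixed point is a half-turn. The two
framings are given, as in \eqref{eq:tube}, by the rotations through $\pi s$ and
$-\pi s$ about its axis. The diffeomorphism $[x,s]\mapsto[x,-s]$ interchanges
them, so $K$ and $K^*$ are diffeomorphic as pairs.
\end{proof}

\subsection{Cyclic commutator subgroups}

\begin{proposition}[Reflexivity without a fibration]\label{prop:cyclic}
If $\pi'$ is finite cyclic, then $K$ is reflexive.
\end{proposition}
\begin{proof}
We have $\pi=C_n\rtimes_{-1}\ZZ$ with $n$ odd, so $H_i(\pi;\ZZ/2)=0$ for
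$i\geq2$. By the Atiyah--Hirzebruch spectral sequence, a class in
$\Omega_4^{\mathrm{TopSpin}}(B\pi)$ is determined by its signature and its image
in $H_4(\pi)\cong H_3(C_n)$. The image of $[M]$ is a generator, and every
generator of $H_3(C_n)$ is the fundamental class of a lens space $L$. Hence $M$
is spin bordant over $B\pi$ to the mapping torus $M_1$ of complex conjugation on
a suitable $L$. Kreck's stable classification theorem \cite{Kreck}, in the
topological category, gives a homeomorphism
\[
 Y:=M\#k(S^2\times S^2)\cong M_1\#k(S^2\times S^2)
\]
for some $k$.

Let $h\colon[0,1]\to[0,1]$ equal $0$ near $0$ and $1$ near $1$. The formula
\[
 ([z_1,z_2],s)\longmapsto([z_1,e^{2\pi ih(s)}z_2],s)
\]
defines a homeomorphism of $M_1$ that is the identity near one fibre. It fixes
the section through $[1,0]$ pointwise and changes its framing. It therefore
induces the identity on $\pi_1$ and interchanges the two spin structures. Form
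the connected sums near that fibre and extend by the identity. Since
$\pi_2(M_1)=0$, we obtain a homeomorphism $\Phi$ of $Y$ that acts trivially on
$\pi_1$ and $\pi_2$ and interchanges the spin structures.

Write $M\times[0,1]=V\cup_YV'$, where $V$ has $k$ trivial two-handles and $V'$
has the cancelling three-handles. The cobordism $V\cup_\Phi V'$ has the same
based handle chain complex over $\ZZ\pi$, so it is an $s$-cobordism. Each of its
spin structures restricts to different spin structures on the two copies of
$M$. The group $\pi$ is virtually cyclic, so this $s$-cobordism is a product
\cite[Theorem~7.1A]{FQ}. We obtain an orientation-preserving homeomorphism of
$M$ that induces an inner automorphism and interchanges the spin structures.

By general position and uniqueness of normal bundles \cite[Chapter~9]{FQ}, we
may isotope it to fix $\gamma$ and to act on the tube by a loop in $SO(3)$. The
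two spin structures differ on the tube, so this loop is essential. The
restriction to $X$ therefore extends to an equivalence from $K$ to $K^*$.
\end{proof}

Theorem~\ref{thm:module} and Proposition~\ref{prop:even} prove part~(i) of the
Main Theorem. Parts~(ii) and~(iii) follow from \eqref{eq:central},
Theorems~\ref{thm:finite} and~\ref{thm:class}, and
Proposition~\ref{prop:cyclic}.

\section{Consequences}\label{sec:consequences}

\begin{corollary}[Tests for reflexivity]
Let $K$ be a two-knot.
\begin{enumerate}
\item If $A$ is finite and $|A|\equiv4\pmod8$, then $K$ is not reflexive. This
applies whenever $\pi'\cong Q_8\times C_n$ with $n$ odd, and so to every
realization of the quandle $P_7$, fibred or not.
\item If $2A_\fq=0$, then at most one of $K$ and $K\#J$ is reflexive.
\item Suppose that $A$ is finite and has no element of order four. If $K$ and
$K^*$, oriented compatibly on their common exterior, are isotopic, then the
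characteristic polynomial of $t$ on $A/2A$ is a square in $\FF_2[t]$.
\item If $K$ is fibred and its fundamental quandle is finite, then $K$ is
determined by its exterior if and only if the quandle is involutory.
\end{enumerate}
\end{corollary}
\begin{proof}
In~(i), the $2$-primary part of $A$ has order four, and both $t$ and $t-1$ act
invertibly on it. It is therefore $\Lambda/\fq$, and Theorem~\ref{thm:module}
applies with $r=1$. In~(ii), summing with $J$ increases $r$ by one. In~(iii),
Theorem~\ref{thm:dyadic} shows that every composition factor of $A/2A$ has even
multiplicity. In~(iv), the quandle is the set $\pi'$ with the operation
$(x,y)\mapsto\theta(xy^{-1})y$. It is involutory exactly when $\theta^2=1$, so
part~(ii) of the Main Theorem applies.
\end{proof}

\begin{remark}[Limits of the results]\label{rem:limits}
Theorem~\ref{thm:module} becomes false if $A_\fq$ is replaced by
$A_\fq/2A_\fq$. The spun trefoil has $A/2A\cong\Lambda/\fq$, and spun knots are
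reflexive \cite{Gluck}.

Two questions are not settled here. The first is whether the orientation
conditions in Theorem~\ref{thm:dyadic} can be removed for $\fp\neq\fq$. The
second is whether a nonfibred knot with $t^2$ central and
$\pi'\cong T_m^*\times C_n$ or $I^*\times C_n$ must be reflexive. This is the
only case with finite commutator subgroup that the Main Theorem leaves open.
\end{remark}

\begin{thebibliography}{99}
\bibitem{CS} S.~E. Cappell and J.~L. Shaneson, \emph{There exist inequivalent
knots with the same complement}, Ann. of Math. (2) \textbf{103} (1976),
349--353.
\bibitem{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds},
Princeton University Press, 1990.
\bibitem{Gluck} H.~Gluck, \emph{The embedding of two-spheres in the
four-sphere}, Trans. Amer. Math. Soc. \textbf{104} (1962), 308--333.
\bibitem{Gordon} C.~McA. Gordon, \emph{Knots in the 4-sphere}, Comment. Math.
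Helv. \textbf{51} (1976), 585--596.
\bibitem{Hillman} J.~A. Hillman, \emph{Four-manifolds, geometries and knots},
Geom. Topol. Monogr. \textbf{5}, 2002; revised version, arXiv:math/0212142.
\bibitem{Hillman2011} J.~A. Hillman, \emph{2-knots with solvable group},
J. Knot Theory Ramifications \textbf{20} (2011); arXiv:1003.5408.
\bibitem{HP} J.~A. Hillman and S.~P. Plotnick, \emph{Geometrically fibred
two-knots}, Math. Ann. \textbf{287} (1990), 259--273.
\bibitem{Jab} M.~Jab{\l}onowski, \emph{Fibred realizations of the prism quandle
$P_7$ in the standard four-sphere}, arXiv:2609.29839 (2026).
\bibitem{KMT} R.~Kirby, P.~Melvin and P.~Teichner, \emph{Cohomotopy sets of
4-manifolds}, Geom. Topol. Monogr. \textbf{18} (2012), 161--190.
\bibitem{Kreck} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. (2)
\textbf{149} (1999), 707--754.
\bibitem{McCullough} D.~McCullough, \emph{Isometries of elliptic 3-manifolds},
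J. London Math. Soc. (2) \textbf{65} (2002), 167--182.
\bibitem{Milnor} J.~W. Milnor, \emph{Infinite cyclic coverings}, Conference on
the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.
\bibitem{MT} J.~Morgan and G.~Tian, \emph{Ricci flow and the Poincar\'e
conjecture}, Clay Math. Monogr. \textbf{3}, Amer. Math. Soc., 2007.
\bibitem{Plotnick} S.~P. Plotnick, \emph{Equivariant intersection forms, knots
in $S^4$, and rotations in 2-spheres}, Trans. Amer. Math. Soc. \textbf{296}
(1986), 543--575.
\bibitem{PS} S.~P. Plotnick and A.~I. Suciu, \emph{Fibered knots and spherical
space forms}, J. London Math. Soc. (2) \textbf{35} (1987), 514--526.
\bibitem{Scott} P.~Scott, \emph{The geometries of 3-manifolds}, Bull. London
Math. Soc. \textbf{15} (1983), 401--487.
\bibitem{Steenrod} N.~E. Steenrod, \emph{Products of cocycles and extensions of
mappings}, Ann. of Math. (2) \textbf{48} (1947), 290--320.
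\end{thebibliography}
\end{document}
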